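\documentclass[12pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand\vu{{\bf u}}
\newcommand\vv{{\bf v}}
\newcommand\vw{{\bf w}}
\newcommand\vy{{\bf y}}
\newcommand\vz{{\bf z}}
\newcommand\vf{{\bf f}}
\newcommand\vh{{\bf h}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbb{G}}
\newcommand\Pdiv{\mathbb{P}\nabla\cdot}
\newcommand\Proof{\noindent {\bf Proof : }}
\newcommand\Endproof{\hfill $\diamond$\medskip}

\begin{document}

\title{Decay of homogeneous statistical solutions of the Navier--Stokes equations with small Gaussian initial data.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that homogeneous turbulence in $\R^3$ decays when its Reynolds number is small. For a small homogeneous Gaussian initial velocity whose energy spectrum is $O(k^s)$ near $0$, with $s>1$, we obtain a homogeneous statistical solution whose mean energy is integrable in time and is $o(1/t)$. The proof rests on energy controls with weights adapted to the solution. They hold for all periodic suitable Leray solutions, uniformly in the period.
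\end{abstract}

\section{Introduction.}

Homogeneous turbulence is described by the Navier--Stokes equations
$$ (NS)\qquad \partial_t\vu=\Delta\vu-(\vu\cdot\nabla)\vu-\nabla p,\qquad \nabla\cdot\vu=0,\qquad \vu(0,.)=\vu_0 $$
on $\R^3$, with a random initial velocity whose law is invariant under translations. Global weak solutions were constructed by Vishik and Fursikov \cite{VF78} and by Foias and Temam \cite{FT80}, as limits of periodic flows of large period. In 2006, Dostoglou, Fursikov and Kahl \cite{DFK06} obtained isotropic solutions, and Basson \cite{Ba06} obtained solutions satisfying the local energy inequality.

These works show that the mean energy $\E|\vu(t,x)|^2$ is bounded. They leave open whether it tends to $0$. For flows of finite energy this is a question of Leray \cite{Le34}, answered by Kato \cite{Ka84}, Schonbek \cite{Sc85} and Wiegner \cite{Wi87}. For homogeneous flows of small Reynolds number, decay is predicted by the theory of the final period of Batchelor and Townsend \cite{BT48} and Saffman \cite{Sa67}, in which the nonlinear term is discarded. To our knowledge, it has not been proved for any non-zero Gaussian field with a spectral density, however small. There is no Poincar\'e inequality, so that the energy might escape to low frequencies. Moreover, almost every sample contains arbitrarily strong eddies, so that small data theories such as that of Koch and Tataru \cite{KT01} do not apply.

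The deterministic theory of infinite-energy solutions began with the uniformly local solutions of Lemari\'e-Rieusset \cite{LR02}. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL20} obtained global solutions in $L^2((1+|x|)^{-\gamma}dx)$ for $0<\gamma\le2$; see also \cite{BKT19, BT19}. They close a weighted energy estimate on a short interval of time, with the pressure expressed by Riesz transforms, and they reach large times by rescaling. A non-zero homogeneous field belongs to such a space only if $\gamma>3$.

We adapt the method of \cite{FL20} to homogeneous fields. The fixed weight is replaced by weights which depend on the solution, and the rescaling is repeated at every scale.

By a \emph{homogeneous statistical solution} we mean a random pair $(\vu_0,\vu)$ in $L^2_{\rm loc}(\R^3)\times L^2_{\rm loc}([0,+\infty)\times\R^3)$, with law invariant under space translations, which almost surely solves $(NS)$ against divergence-free test fields and satisfies, for almost every $t$,
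$$\E|\vu(t,x)|^2+2\int_0^t\E|\nabla\vu(s,x)|^2\,ds\le\E|\vu_0(x)|^2.$$
The spectral density $\Gamma$ of $\vu_0$ is defined by
$$\E\,\vu_0(x)\otimes\vu_0(y)=(2\pi)^{-3}\int e^{ik\cdot(x-y)}\Gamma(k)\,dk.$$
We assume that
\begin{equation}\label{spec}
\E|\vu_0(x)|^2\le\epsilon^2\qquad\text{and}\qquad {\rm tr}\,\Gamma(k)\le\epsilon^2\max(1,|k|^{-a}).
\end{equation}
Thus $\epsilon$ plays the role of the Reynolds number.

\begin{theorem}\label{main}
Let $0\le a<1$ and $1<\beta<\frac{3-a}2$. There exist $\epsilon_0>0$ and $C$, depending only on $a$ and $\beta$, with the following property. Let $\vu_0$ be a centered, homogeneous, divergence-free Gaussian field on $\R^3$ which satisfies (\ref{spec}) with $\epsilon\le\epsilon_0$. Then there is a homogeneous statistical solution with this initial law such that $\E|\vu(t,x)|^2\le e(t)$ almost everywhere, where $e$ is non-increasing and :
\begin{itemize}
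\item $\displaystyle\int_0^{+\infty}e(t)\,dt\le C\epsilon^2$, and hence $\displaystyle\lim_{t\to+\infty}t\,e(t)=0$
\item $e(t)\le C\epsilon^2(1+t)^{-\beta}+C\epsilon^4(1+t)^{-1}$.
\end{itemize}
This holds for every limit in law of the periodic approximations of Section \ref{limit}.
\end{theorem}

The case $a=0$ contains the energy spectra $k^2$ of Saffman and $k^4$ of Batchelor. If ${\rm tr}\,\Gamma$ behaves like $|k|^{-a}$ near $0$, the mean energy of $e^{t\Delta}\vu_0$ behaves like $t^{-(3-a)/2}$. The condition $a<1$ is therefore needed for integrability even for the heat equation.

Theorem \ref{main} comes from an estimate on the torus $\T=\R^3/L\mathbb{Z}^3$, where $L\in\{1,2,4,\dots\}$. On $\T$, the covariance is written $L^{-3}\sum_k e^{ik\cdot(x-y)}\Gamma(k)$ with $k\in\frac{2\pi}L\mathbb{Z}^3\setminus\{0\}$, and we put
$$E(t)=L^{-3}\int_\T|\vu(t,x)|^2\,dx.$$

\begin{theorem}\label{torus}
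Let $a$ and $\beta$ be as above. There exist $\epsilon_0>0$ and $C$, depending only on $a$ and $\beta$, with the following property. Let $\vu_0$ be a centered, homogeneous, divergence-free Gaussian field on $\T$, with zero spatial mean, which satisfies (\ref{spec}) with $\epsilon\le\epsilon_0$. There is a random variable $Y\ge0$ with $\E e^Y\le2$ such that, almost surely, every suitable Leray solution with initial value $\vu_0$ satisfies
\begin{equation}\label{decay}
\int_0^{+\infty}E(t)\,dt\le C(1+Y)\epsilon^2,\qquad E(t)\le \frac{C(1+Y)\epsilon^2}{(1+t)^{\beta}}+\frac{C\epsilon^4}{1+t}.
\end{equation}
If $a=0$, the solution is moreover smooth for
\begin{equation}\label{smooth}
t>2\,(1+Y+\log_2L)^{\frac1{\beta-1}}.
\end{equation}
\end{theorem}

For comparison, Leray's argument for eventual regularity gives a time which grows like a power of $L$.

Randomness is used only to check that the energy contained in a set is bounded by the number of dyadic cubes needed to describe that set. For $S\subset\T$ and a dyadic length $r\in\{1,2,4,\dots,L\}$, let $N_r(S)$ be the number of half-open dyadic cubes of side $r$ which meet $S$. Given $0\le b<1$ and $Y\ge0$, we define
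$$ H_\ell(S)=YL^b+\sum_{\ell\le r\le L,\ r\text{ dyadic}} r^b\,N_r(S).$$
The core of the paper is a deterministic statement.

\begin{theorem}\label{determ}
Let $0\le b<1$ and $1<\beta<\frac{3-b}2$. There exist $\epsilon_0>0$ and $C$, depending only on $b$ and $\beta$, with the following property. Let $Y\ge0$ and $0<\epsilon\le\epsilon_0$. Let $\vu_0\in L^2(\T)$ be divergence-free with zero mean. Assume that, for all measurable $S\subset\T$ and all dyadic $\ell\in[1,L]$,
\begin{equation}\label{data}
\int_S|\vu_0|^2\,dx\le\epsilon^2H_1(S),\qquad \int_S|e^{\ell^2\Delta}\vu_0|^2\,dx\le\epsilon^2H_\ell(S).
\end{equation}
Then every suitable Leray solution with initial value $\vu_0$ satisfies (\ref{decay}). If $b=0$, it is smooth in the range (\ref{smooth}).
\end{theorem}

Our results have three limitations. They say nothing about large Reynolds numbers. On $\R^3$, they concern only limits of periodic solutions. Finally, they do not give the exact laws $t^{-3/2}$ and $t^{-5/2}$ of the final period. The term $\epsilon^4/(1+t)$ cannot be removed from Theorem \ref{determ} (Section \ref{example}), and we do not know whether it can be removed for Gaussian data.

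Besides \cite{FL20}, we borrow several ideas. The splitting into a small smooth solution and a part controlled by its energy is due to Calder\'on \cite{Ca90}. The local treatment of the pressure is that of \cite{LR02}, and its regularization on a level set of a maximal function is modelled on Lipschitz truncation \cite{AF84}. The bounds on connected sets are inspired by greedy lattice animals \cite{CGGK93}. The separation of small and large field regions at each scale is usual in renormalization group arguments \cite{BK91}.

\section*{Notations.}

Functions on $\T$ are identified with periodic functions on $\R^3$, and $B(x,r)$ is a ball of $\R^3$. In Sections 2 to 4, $C$ depends only on $b$, and $C_M$ only on $b$ and $M$. No constant depends on $L$ or $Y$.

$\mathbb{P}$ is the Leray projection and the $R_i$ are the Riesz transforms. If $\theta$ is a Schwartz function and $\theta_r=r^{-3}\theta(\cdot/r)$, the operators $\theta_r*\nabla R_iR_j$ and $\theta_r*\Pdiv$ have kernels bounded by
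\begin{equation}\label{kernel}
C_\theta\,(r+|x|)^{-4}.
\end{equation}
This applies in particular to $e^{r^2\Delta}\Pdiv$. From now on, $\theta$ is a fixed non-negative test function with integral $1$, supported in the unit ball.

A \emph{suitable Leray solution} on $\T$ is a solution of $(NS)$ with $\vu\in L^\infty L^2$, $\nabla\vu\in L^2L^2$ and $p=\sum R_iR_j(u_iu_j)$, which is weakly continuous in $L^2$, is strongly continuous at $t=0$, and satisfies
$$\partial_t|\vu|^2+2|\nabla\vu|^2\le\Delta|\vu|^2-\nabla\cdot\big((|\vu|^2+2p)\vu\big).$$
We call $s$ \emph{admissible} if $s=0$ or if $s$ is a Lebesgue point of $t\mapsto\vu(t)\in L^2$. The inequality may be integrated against a non-negative smooth function between an admissible time $s$ and any time $t>s$.

\section{The set functions $H_\ell$.}

For an integrable function $f$ on $\T$, we define the norm
$$[f]_\ell=\sup_{S\ne\emptyset}\ \frac1{H_\ell(S)}\int_S|f|\,dx.$$
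A \emph{cell} is a dyadic cube of side $1$, and a \emph{figure} is a non-empty union of cells. It is enough to take the supremum over figures. Two cubes \emph{touch} if their closures meet. A \emph{chain} is a finite sequence of cells, each touching the next one.

If $f(\ell\,\cdot)$ is viewed on the torus of side $L/\ell$, with the same $Y$, then
\begin{equation}\label{scaling}
[f(\ell\,\cdot)]_r=\ell^{\,b-3}[f]_{r\ell}.
\end{equation}
In particular, the scaling $\vw\mapsto\ell\,\vw(\ell\,\cdot)$ of $(NS)$ multiplies the norm of $|\vw|^2$ by $\ell^{\,b-1}$. This gain drives the proof.

\begin{lemma}\label{sets}
\begin{itemize}
\item[a)] For $t\ge0$, $[e^{t\Delta}f]_\ell\le8[f]_\ell$ and $[\,|e^{t\Delta}f|^2]_\ell\le8[\,|f|^2]_\ell$.
\item[b)] $|S|\le H_1(S)$ and $H_\ell(\T)\le(2+Y)\ell^{\,b-3}L^3$. If $\ell\le\ell'\le L$, then $H_\ell\le3(\ell'/\ell)^3H_{\ell'}$, and hence $[f]_{\ell'}\le3(\ell'/\ell)^3[f]_\ell$.
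\item[c)] Let $S\subset S'$ be figures such that each cell of $S'$ is joined to a cell of $S$ by a chain contained in $S'$. Then $H_1(S')\le C(H_1(S)+|S'|)$.
\end{itemize}
\end{lemma}

\Proof Point a) follows from $N_r(S+y)\le8N_r(S)$ and $|e^{t\Delta}f|^2\le e^{t\Delta}|f|^2$. Point b) follows by summing geometric series, since $N_r(S)\le(r'/r)^3N_{r'}(S)$ for $r\le r'$.

For c), let $Q$ be a dyadic cube of side $r$ which meets $S'$. Let $3Q$ be the union of the dyadic cubes of side $r$ touching $Q$. There are at most $27N_r(S)$ cubes $Q$ such that $3Q$ meets $S$. For any other $Q$, some chain of $S'$ starts in $Q$ and leaves $3Q$, so that $3Q$ contains at least $r$ cells of $S'$. Hence
$$N_r(S')\le27N_r(S)+27\,|S'|/r.$$
We multiply by $r^b$ and sum, using $b<1$.\Endproof

\begin{definition}
Let $m\ge0$ be integrable on $\T$ and let $\lambda>0$. A \emph{heavy box} is a half-open cube of $\R^3$, which is a union of cells, on which the mean value of $m$ exceeds $\lambda$. We use the same name for its projection on $\T$. A cell is \emph{bad} for $(m,\lambda)$ if it lies in a heavy box, and \emph{good} otherwise. The union of the bad cells is denoted by $\mathcal B$.
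\end{definition}

\begin{lemma}[Bad cells]\label{bad}
\begin{itemize}
\item[a)] If $x$ is in the closure of a good cell, then $\int_{B(x,r)}m\le C\lambda r^3$ for all $r\ge1$.
\item[b)] If $U\subset\T$ is a union of heavy boxes, then $\lambda|U|\le27\int_Um$.
\item[c)] There is $C_0$, depending only on $b$, such that, if $\lambda\ge C_0[m]_1$, every figure $S$ satisfies $|S\cap\mathcal B|\le C\lambda^{-1}[m]_1H_1(S)$.
\end{itemize}
\end{lemma}

\Proof For a), we enclose the ball and the cell in a box of side at most $Cr$. This box is not heavy.

For b), suppose first that one of the boxes has side larger than $L$. Then $U=\T$, and the mean of $m$ on that box is at most $8$ times its mean on $\T$. Otherwise all the boxes embed in $\T$, and we extract a disjoint family whose triples cover $U$.

For c), let $U$ be the union of the heavy boxes which meet $S$. Point b) and Lemma \ref{sets}, applied to $S'=S\cup U$, give $\lambda|U|\le C[m]_1(H_1(S)+|U|)$. The last term is absorbed if $C_0$ is large.\Endproof

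\section{A priori estimates for the perturbed equations.}\label{apriori}

In this section and the next one, we work on a time interval $[0,T]$ with $0<T\le1$. The field $\vu$ is a suitable Leray solution, with the origin of time placed at an admissible time. The field $\vv$ is a smooth periodic solution of the Navier--Stokes equations, with pressure $\sum R_iR_j(v_iv_j)$, such that
$$|\vv|\le\eta\le\tfrac12\quad\text{on }[0,T]\times\T.$$
We put
$$\vw=\vu-\vv,\qquad \Sigma=\vw\otimes\vw+\vv\otimes\vw+\vw\otimes\vv,\qquad q=\sum_{i,j}R_iR_j\Sigma_{ij}.$$
Then
\begin{equation}\label{duhamel}
\vw(t)=e^{t\Delta}\vw(0)-\Pdiv\int_0^te^{(t-s)\Delta}\Sigma(s)\,ds.
\end{equation}
We combine the local energy inequality for $\vu$ with the identities for $|\vv|^2$ and $\vu\cdot\vv$. For $s$ admissible, $t>s$ and $\phi(x)\ge0$ smooth, we obtain
\begin{equation}\label{lei}\begin{split}
\int\phi|\vw(t)|^2&+2\int_s^t\!\!\int\phi|\nabla\vw|^2\le\int\phi|\vw(s)|^2+\int_s^t\!\!\int|\vw|^2\Delta\phi\\
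&+\int_s^t\!\!\int({\bf j}+2q\vw)\cdot\nabla\phi+2\int_s^t\!\!\int\phi\,\vv\cdot(\vw\cdot\nabla)\vw,
\end{split}\end{equation}
where ${\bf j}=|\vw|^2(\vw+\vv)+2(\vv\cdot\vw)\vw$. This holds on $\T$, and on $\R^3$ when $\phi$ has compact support. As $\vw$ is divergence-free, any function of time may be subtracted from $q$.

We shall use the quantities
$$\sigma=|\vw|^2+\eta|\vw|,\qquad g_r(t,x)=\int_{\R^3}\frac{\sigma(t,y)}{(r+|x-y|)^4}\,dy,$$
$$m(x)=|\vw(0,x)|^2+\int_0^T\Big(\frac1T|\vw(t,x)|^2+|\nabla\vw(t,x)|^2\Big)\,dt.$$
Note that $|\Sigma|\le2\sigma$ and $|{\bf j}|\le3\sigma|\vw|$.

\subsection{Estimates on balls.}

\begin{lemma}\label{balls}
Let $r\ge1$, $0<\lambda\le1$ and $\kappa=\eta+\sqrt\lambda$. Assume that $\int_{B(x,r')}m\le\lambda r'^3$ for all $r'\ge r$. Let $B=B(x,r)$ and let $q_B(t)$ be the mean of $q$ on $B$. Then
\begin{gather}
\int_0^Tg_r(t,x)\,dt\le C\kappa\sqrt\lambda\;r^{-1},\label{b1}\\
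\int_0^T\big(\|\sigma\|_{L^2(B)}+\|q-q_B\|_{L^2(B)}\big)\,dt\le C\kappa\sqrt\lambda\;r^3,\label{b2}\\
\sup_{0\le t\le T}\|\vw(t)\|_{L^2(B)}\le C\sqrt\lambda\;r^2.\label{b3}
\end{gather}
\end{lemma}

\Proof By the Cauchy--Schwarz inequality, $\int_0^T\int_{B(x,r')}\sigma\le C\kappa\sqrt\lambda\,r'^3$ for $r'\ge r$. Summing over dyadic shells gives (\ref{b1}).

Let $2B=B(x,2r)$. On $B$ we have $q=\sum R_iR_j(1_{2B}\Sigma_{ij})+q'$, where $|\nabla q'|\le Cg_r(t,x)$, because the kernel of $\nabla R_iR_j$ is $O(|y|^{-4})$ away from the origin. Hence
$$\|q-q_B\|_{L^2(B)}\le C\|\sigma\|_{L^2(2B)}+Cr^{5/2}g_r(t,x).$$
The embedding $H^1(2B)\subset L^4(2B)$ is uniform for $r\ge1$, so that
$$\|\sigma\|_{L^2(2B)}\le C\|\vw\|_{H^1(2B)}^2+\eta\|\vw\|_{L^2(2B)}.$$
Integration in time gives (\ref{b2}).

Finally, take $\phi=\psi^2$ in (\ref{lei}), where $\psi$ is a cut-off function at scale $r$, equal to $1$ on $B$ and supported in $2B$. Let $A=\sup_t\|\psi\vw(t)\|_2$. We have $|\nabla\phi|\le C\psi/r$. Using (\ref{b2}) on $2B$, we find
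$$A^2\le C\lambda r^3+Cr^{-1}A\,\kappa\sqrt\lambda\,r^3.$$
This proves (\ref{b3}).\Endproof

\subsection{Weights adapted to the solution.}

The next theorem takes the place of the weighted energy control of \cite{FL20}. Its hypothesis allows a single cell to carry an arbitrarily large energy, since $L$ and $Y$ are arbitrary.

\begin{theorem}\label{propag}
There exist $\tau,\delta_0\in(0,\frac12)$ and $C$, depending only on $b$, such that, if
$$T\le\tau,\qquad[\,|\vw(0)|^2]_1\le\rho,\qquad\eta+\sqrt\rho\le\delta_0,$$
with $\rho>0$, then
$$\sup_{0\le t\le T}[\,|\vw(t)|^2]_1+[m]_1\le C\rho.$$
\end{theorem}

\Proof Let $\lambda=\rho/\tau$ and $\kappa=\eta+\sqrt\lambda$. Good and bad cells refer to $(m,\lambda)$. We shall choose $\tau$ first and $\delta_0$ next, so that $\lambda$ and $\kappa$ are as small as we wish. Until the last line of the proof, $C$ does not depend on $\tau$.

\medskip\noindent\emph{The weight.} Fix a figure $S$. Let $S'$ be the union of $S$ and of all chains of bad cells which contain a cell touching $S$. Every heavy box which meets $S'\setminus S$ is contained in $S'$. Lemma \ref{bad} b) gives
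\begin{equation}\label{volume}
|S'|\le|S|+\frac{27}\lambda\int_{S'}m.
\end{equation}
Let $S''$ be the union of the cells touching $S'$. Then $|S''|\le27|S'|$, and all the cells of $S''\setminus S'$ are good. We take a smooth $\phi$ with $1_{S'}\le\phi\le1_{S''}$ and $|\nabla\phi|+|\Delta\phi|\le C$. We claim that
\begin{equation}\label{flux}
\int_0^T\Big|\int_\T|\vw|^2\Delta\phi+({\bf j}+2q\vw)\cdot\nabla\phi\;dx\Big|\,dt\le C(\tau+\kappa)\lambda|S'|.
\end{equation}
This is trivial if $S'=\T$, so we assume $S'\ne\T$.

\medskip\noindent\emph{The flux.} Let $r(x)=1+{\rm dist}(x,\T\setminus S')$, and define a regularized pressure by
$$\bar q(t,x)=(\theta_{r(x)}*q(t,.))(x).$$
The function $r$ is $1$-Lipschitz, and $\partial_r(\theta_r*q)=-\sum_k(x_k\theta)_r*\partial_kq$. By (\ref{kernel}), $\bar q$ is Lipschitz in $x$ and
$$|\nabla\bar q(t,x)|\le Cg_{r(x)}(t,x).$$
Since $\vw$ is divergence-free,
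$$\int q\,\vw\cdot\nabla\phi=\int(q-\bar q)\,\vw\cdot\nabla\phi-\int\phi\,\vw\cdot\nabla\bar q.$$

The derivatives of $\phi$ vanish outside $S''\setminus S'$. Let $Q$ be a cell of this set. It is good, and $\bar q=\theta*q$ on $Q$. We apply Lemma \ref{balls} at the center of $Q$, with radius $2$ and with $C\lambda$ in place of $\lambda$. We get
$$\int_0^T\!\!\int_Q(\sigma+|q-\bar q|)\,|\vw|\le C\kappa\lambda.$$
By the definition of $m$, we also have $\int_0^T\int_Q|\vw|^2\le\tau\lambda$. Summing over $Q$ controls all the terms of (\ref{flux}) except the one containing $\nabla\bar q$.

For that term, Vitali's lemma provides points $x_i\in S''$, with $r_i=r(x_i)$, such that the balls $B(x_i,r_i/10)$ are disjoint in $\T$ and the balls $B_i=B(x_i,r_i/2)$ cover $S''$. The former balls embed in $\T$ and lie within distance $1$ of $S''$. Thus $\sum r_i^3\le C|S'|$.

Each $x_i$ is at distance less than $r_i$ from a good cell. Hence Lemma \ref{balls} applies at $x_i$ with radius $r_i$, again with $C\lambda$ in place of $\lambda$. On $B_i$ we have $r(x)\ge r_i/2$, and therefore $g_{r(x)}(t,x)\le Cg_{r_i}(t,x_i)$. From (\ref{b1}) and (\ref{b3}) we obtain
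\begin{equation*}\begin{split}
\int_0^T\!\!\int\phi|\vw||\nabla\bar q|&\le C\sum_ir_i^{3/2}\sup_t\|\vw(t)\|_{L^2(B_i)}\int_0^Tg_{r_i}(t,x_i)\,dt\\
&\le C\kappa\lambda\sum_ir_i^{5/2}\le C\kappa\lambda|S'|.
\end{split}\end{equation*}
This proves (\ref{flux}).

\medskip\noindent\emph{Conclusion.} Let $Z=\sup_t\int\phi|\vw(t)|^2+\int\phi\,m$, which is finite. The last term of (\ref{lei}) is at most $\iint\phi(|\nabla\vw|^2+\eta^2|\vw|^2)$, and it can be absorbed since $\eta^2T\le\frac14$. By Lemma \ref{sets} c),
$$\int\phi|\vw(0)|^2\le\rho H_1(S'')\le C\rho\,(H_1(S)+|S'|).$$
Recall that $\rho=\tau\lambda$. Inequalities (\ref{lei}), (\ref{flux}) and (\ref{volume}) now give
$$Z\le C\rho H_1(S)+C(\tau+\kappa)\lambda|S'|\le C\rho H_1(S)+C(\tau+\kappa)(\lambda|S|+27Z).$$
We fix $\tau$, and then $\delta_0$, so that $27C(\tau+\kappa)\le\frac12$. Since $|S|\le H_1(S)$, we get $Z\le C\rho H_1(S)$. As $\phi=1$ on $S$, the theorem follows.\Endproof

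The number $\tau$ is fixed from now on.

\subsection{Comparison with the heat equation.}

\begin{lemma}\label{linear}
Let $\tau/4\le T\le\tau$, $\l  ambda>0$ and $\kappa=\eta+\sqrt\lambda\le1$. If $\int_{B(x,r)}m\le\lambda r^3$ for all $r\ge1$, then
$$\int_{B(x,1)}|\vw(T)-e^{T\Delta}\vw(0)|^2\le C\kappa^{2/5}\lambda.$$
\end{lemma}

\Proof Let $\vh=e^{t\Delta}\vw(0)$ and $\vy=\vw-\vh$. On $[T/2,T]\times B(x,3)$, we have $|\vh|+|\nabla\vh|\le C\sqrt\lambda$. The integral of $|\nabla\vy|^2$ over this set is thus at most $C\lambda$.

Let $0<h\le1$. By (\ref{duhamel}), (\ref{kernel}) and (\ref{b1}), we have $|\theta_h*\vy|\le Ch^{-4}\kappa\sqrt\lambda$ on $[0,T]\times B(x,2)$. Taking $h=\kappa^{1/5}$, we find
$$\int_{T/2}^T\int_{B(x,2)}|\vy|^2\le C(h^2+h^{-8}\kappa^2)\lambda\le C\kappa^{2/5}\lambda.$$
In particular, $\int_{B(x,2)}|\vy(s)|^2\le C\kappa^{2/5}\lambda$ for some admissible $s\in(T/2,T)$.

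Let $\phi$ be a cut-off function equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. We combine (\ref{lei}) with the identities for $|\vh|^2$ and $\vw\cdot\vh$ :
\begin{equation*}\begin{split}
\int\phi|\vy(T)|^2\le&\int\phi|\vy(s)|^2+\int_s^T\!\!\int|\vy|^2\Delta\phi\\
&+\int_s^T\!\!\int({\bf j}+2q\vy)\cdot\nabla\phi+2\phi\,\vv\cdot(\vw\cdot\nabla)\vw-2\,\Sigma:\nabla(\phi\vh).
\end{split}\end{equation*}
We may replace $q$ by $q-q_{B(x,2)}$. By Lemma \ref{balls}, the second line is then at most $C\kappa\lambda$.\Endproof

\section{Passing to the next scale.}

Lemma \ref{sets} b) allows us to pass from $H_1$ to $H_M$, but at the cost of a factor $M^3$. We now obtain a constant independent of $M$. On good cells the flow is nearly linear, while the bad cells are so sparse that they cost little at scales below $M$. The low frequencies created by the nonlinear term will be handed over to $\vv$.

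\begin{lemma}\label{step}
There is $C_1\ge1$, depending only on $b$, and for each dyadic $M\ge2$ there is $\delta_M\in(0,\delta_0]$, depending only on $b$ and $M$, with the following property. Let $L\ge M$, $\tau/4\le T\le\tau$, $\rho>0$ and $\eta+\sqrt\rho\le\delta\le\delta_M$. Assume that $\vw(0)=\vz+\Pdiv\F$, with
\begin{equation}\label{hyp}
[\,|\vw(0)|^2]_1\le\rho,\qquad[\F]_1\le M^3\delta\sqrt\rho,\qquad[\,|e^{T\Delta}\vz|^2]_M\le\rho.
\end{equation}
Then there are tensors $\G$ and $\F^+$ such that the field
$$\vw^+=\vw(T)-e^{\frac T2\Delta}\Pdiv\G$$
is equal to $e^{T\Delta}\vz+\Pdiv\F^+$, and
$$\|\G\|_\infty\le C_M\delta\sqrt\rho,\qquad[\,|\vw^+|^2]_M\le C_1\rho,\qquad[\F^+]_M\le C_1M^3\delta\sqrt\rho.$$
\end{lemma}

\Proof Let $\tilde m=m+M^{-3}\delta^{-1}\sqrt\rho\,|\F|$. By Theorem \ref{propag}, $[\tilde m]_1\le C'\rho$, where $C'$ depends only on $b$. Let $\mathcal B$ be the bad set for $(\tilde m,\lambda)$, with $\lambda=C_0C'M^4\rho$. For every figure $S$, Lemmas \ref{bad} c) and \ref{sets} b) give
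$$|S\cap\mathcal B|\le CM^{-4}H_1(S)\le CM^{-1}H_M(S).$$
Consequently
$$H_1(S\cap\mathcal B)\le H_M(S)+M|S\cap\mathcal B|\le CH_M(S).$$
Thus, for every $f$, and with $C$ independent of $M$,
\begin{equation}\label{sparse}
[1_{\mathcal B}f]_M\le C[f]_1.
\end{equation}

We define
$$\G=e^{\frac T2\Delta}(1_{\T\setminus\mathcal B}\,\F),\qquad\F^+=e^{T\Delta}(1_{\mathcal B}\F)-\int_0^Te^{(T-s)\Delta}\Sigma(s)\,ds.$$
The identity for $\vw^+$ follows from (\ref{duhamel}). The integral of $|\F|$ on a good cell is at most $C_M\delta\sqrt\rho$, which gives the bound on $\G$.

By Theorem \ref{propag} and the Cauchy--Schwarz inequality,
$$[\Sigma(s)]_1\le C(\rho+\eta\sqrt\rho)\le C\delta\sqrt\rho.$$
Together with (\ref{sparse}) and Lemma \ref{sets}, this gives the bound on $\F^+$.

Finally, we write $\vw^+=1_{\mathcal B}\vw(T)+1_{\T\setminus\mathcal B}\,e^{T\Delta}\vz+\vf$, where
$$\vf=1_{\T\setminus\mathcal B}\Big(\vw(T)-e^{T\Delta}\vw(0)+e^{T\Delta}\Pdiv\F\Big)-e^{\frac T2\Delta}\Pdiv\G.$$
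By (\ref{sparse}), Theorem \ref{propag} and (\ref{hyp}), the squares of the first two terms have $[\cdot]_M$ norm at most $C\rho$.

On good cells, (\ref{kernel}) and Lemma \ref{bad} a) give $|e^{T\Delta}\Pdiv\F|\le C_M\delta\sqrt\rho$. The same bound holds everywhere for $e^{\frac T2\Delta}\Pdiv\G$. With Lemma \ref{linear}, we get $\int_Q|\vf|^2\le C_M\delta^{2/5}\rho$ for every cell $Q$, if $\delta_M$ is small. Hence
$$[\,|\vf|^2]_M\le3M^3C_M\delta^{2/5}\rho,$$
which is at most $\rho$ after decreasing $\delta_M$.\Endproof

\section{Proof of Theorem \ref{determ}.}

Since $2-2\beta>b-1$, we can fix a dyadic $M\ge\max(2,C_1)$ such that
$$C_1M^{b-1}\le M^{2-2\beta}<1.$$
In this section, $C$ may depend on $b$ and $\beta$, and thus on $M$. We put
$$\ell_n=M^n,\qquad\rho_n=(C_1M^{b-1})^n\rho_0,\qquad\rho_0=K\epsilon^2,\qquad\eta=\sqrt{\rho_0},\qquad\delta=2\sqrt{\rho_0},$$
where $K\ge1$ will be fixed below. Let $n_*$ be the largest $n$ with $\ell_n\le L$. Let $t_0=0$, and choose admissible times
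$$t_{n+1}\in[\tfrac12\tau\ell_n^2,\tau\ell_n^2],\qquad0\le n\le n_*.$$
Then $t_n\le t_{n+1}/2$, and $T_n=\ell_n^{-2}(t_{n+1}-t_n)$ belongs to $[\tau/4,\tau]$.

Let $\vz(t)=e^{t\Delta}\vu_0$. We use (\ref{data}) with the largest dyadic $\ell$ such that $\ell^2\le t_{n+1}$, or its first inequality if $t_{n+1}<1$. By Lemma \ref{sets} a) and b), we may fix $K$, depending only on $b$ and $M$, so that
\begin{equation}\label{lin}
[\,|\vz(t_{n+1})|^2]_{\ell_{n+1}}\le\rho_0\le\ell_n^{1-b}\rho_n\qquad(n<n_*).
\end{equation}

\subsection{The smooth part.}

We recall the estimates of Koch and Tataru \cite{KT01}. Let
$$\|\vv\|_{\mathcal K}=\sup_{t>0}\sqrt t\,\|\vv(t)\|_\infty+\sup_{x,R}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B(x,R)}|\vv|^2\Big)^{1/2}$$
and $\mathcal N(\vv,\vv')=\int_0^te^{(t-s)\Delta}\Pdiv(\vv\otimes\vv')\,ds$. Then
$$\|e^{t\Delta}\Pdiv\G\|_{\mathcal K}\le C\|\G\|_\infty,\qquad\|\mathcal N(\vv,\vv')\|_{\mathcal K}\le C\|\vv\|_{\mathcal K}\|\vv'\|_{\mathcal K}.$$

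Suppose that periodic tensors $\G_j$, $j<n$, are given, with
\begin{equation}\label{G}
\|\G_j\|_\infty\le C_M\delta\sqrt{\rho_j},
\end{equation}
where $C_M$ is the constant of Lemma \ref{step}. Let $s_j=(t_j+t_{j+1})/2$, and consider the equation
$$\vv_n=\sum_{j<n}1_{t\ge t_{j+1}}\,e^{(t-s_j)\Delta}\Pdiv\G_j-\mathcal N(\vv_n,\vv_n).$$
For $t\ge t_{j+1}$, we have $t-s_j\ge t/4$. The $\mathcal K$ norm of the sum is therefore at most $C\sum\|\G_j\|_\infty\le C\rho_0$. If $\epsilon_0$ is small, Picard iteration gives a periodic solution such that
\begin{equation}\label{small}
\|\vv_n\|_{\mathcal K}\le C\rho_0,
\end{equation}
uniformly in $n$.

The field $\vv_n$ vanishes on $[0,t_1)$. On $[t_n,+\infty)$, it is a bounded mild solution of the Navier--Stokes equations with a smooth value at $t_n$, and so it is smooth. Looking at the iterates, we see that $\vv_{n+1}=\vv_n$ on $[0,t_{n+1})$ and that
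\begin{equation}\label{jump}
\vv_{n+1}(t_{n+1})=\vv_n(t_{n+1})+e^{\frac12(t_{n+1}-t_n)\Delta}\Pdiv\G_n.
\end{equation}

\subsection{The induction.}

We construct the $\G_j$ so that, for $0\le n\le n_*$, the field $\vw_n=\vu-\vv_n$ satisfies $\vw_n(t_n)=\vz(t_n)+\Pdiv\F_n$, with
\begin{equation}\label{induc}
\ell_n^{\,b-1}[\,|\vw_n(t_n)|^2]_{\ell_n}\le\rho_n,\qquad\ell_n^{\,b-3}[\F_n]_{\ell_n}\le M^3\delta\sqrt{\rho_n}.
\end{equation}
For $n=0$, this holds with $\vv_0=0$ and $\F_0=0$.

Assume that (\ref{induc}) holds at rank $n$. We replace $\vu$ by $\ell_n\vu(t_n+\ell_n^2t,\ell_nx)$, we do the same for $\vv_n$ and $\vz$, and we replace $\F_n$ by $\F_n(\ell_nx)$. The new torus has side $L/\ell_n$, and the new interval is $[0,T_n]$. By (\ref{small}), the rescaled $\vv_n$ is bounded by $C\rho_0$. We take $\epsilon_0$ so small that $C\rho_0\le\eta$ and $\delta\le\delta_M$.

By (\ref{scaling}), Theorem \ref{propag} applies with $\rho=\rho_n$. In the original variables, it says that, for every $S$,
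\begin{equation}\label{control}
\sup_{t_n\le t\le t_{n+1}}\int_S|\vw_n|^2+\int_{t_n}^{t_{n+1}}\!\!\int_S|\nabla\vw_n|^2\le C\rho_n\ell_n^{1-b}H_{\ell_n}(S).
\end{equation}

If $n<n_*$, then (\ref{induc}) and (\ref{lin}) give (\ref{hyp}), and Lemma \ref{step} applies. Let $\G_n$ and $\F_{n+1}$ be its tensors $\G$ and $\F^+$, written in the original variables. Then (\ref{G}) holds for $j=n$. By (\ref{jump}), $\vw^+$ corresponds to $\vw_{n+1}(t_{n+1})$. We obtain
$$\ell_{n+1}^{\,b-1}[\,|\vw_{n+1}(t_{n+1})|^2]_{\ell_{n+1}}\le C_1M^{b-1}\rho_n=\rho_{n+1}$$
and, since $C_1\le M$,
$$\ell_{n+1}^{\,b-3}[\F_{n+1}]_{\ell_{n+1}}\le C_1M^b\delta\sqrt{\rho_n}\le M^3\delta\sqrt{\rho_{n+1}}.$$
This is (\ref{induc}) at rank $n+1$.

\subsection{Decay of the energy.}

Let $t_*=t_{n_*+1}$, so that $L^2/C\le t_*\le L^2$. Let $\vv=\vv_{n_*}$ and $\vw=\vu-\vv$. We take $S=\T$ in (\ref{control}) and use Lemma \ref{sets} b). We have $\rho_n\le\rho_0\ell_n^{2-2\beta}$, and $1+t\le2\ell_n^2$ on $[t_n,t_{n+1}]$. Hence
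$$L^{-3}\int_\T|\vw(t)|^2\le C(1+Y)\epsilon^2(1+t)^{-\beta}\qquad(0\le t\le t_*).$$
Next we use (\ref{small}), letting $R\to+\infty$ in the second term of the norm, and we recall that $\vv=0$ on $[0,t_1)$. This gives
$$\|\vv(t)\|_\infty^2\le\frac{C\epsilon^4}{1+t},\qquad L^{-3}\int_0^{+\infty}\!\!\int_\T|\vv|^2\le C\epsilon^4.$$
Thus (\ref{decay}) holds on $[0,t_*]$.

As $\vu$ has zero mean, the energy inequality between admissible times and the Poincar\'e inequality give
$$E(t)\le E(t_*)\,e^{-8\pi^2(t-t_*)/L^2}\qquad(t\ge t_*).$$
Since $t_*$ is comparable to $L^2$, both estimates extend to $[0,+\infty)$.

\subsection{Eventual regularity.}

Let $b=0$, and let $t$ satisfy (\ref{smooth}). Put $R=\frac12\min(\sqrt t,L)$ and $I=(t-R^2,t)$. The interval $I$ meets at most two of the intervals $[t_n,t_{n+1}]$, $n\le n_*$. For those $n$, the lengths $\ell_n$, $R$ and $\sqrt t$ are comparable, and
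$$H_{\ell_n}(B(x,R))\le C(1+Y+\log_2L)\le Ct^{\beta-1}.$$
The right-hand side of (\ref{control}) for $S=B(x,R)$ is then at most $C\epsilon^2R$.

If $I$ meets $[t_*,+\infty)$, then $R$ is comparable to $L$. On that part of $I$, the total energy and the total dissipation of $\vu$ are at most $C\epsilon^2L^3/t\le C\epsilon^2R$, by (\ref{decay}).

The Sobolev inequality and the bound on $\|\vv\|_\infty$ therefore give
$$\sup_xR^{-2}\int_I\int_{B(x,R)}|\vu|^3\le C\epsilon^3.$$
We split the pressure as in Lemma \ref{balls}. The near part is estimated in $L^{3/2}$ by the Calder\'on--Zygmund theorem, and the far part by Jensen's inequality. We get
$$R^{-2}\int_I\int_{B(x,R)}|\vu|^3+|p-p_{B(x,R)}|^{3/2}\le C\epsilon^3.$$
By the criterion of Caffarelli, Kohn and Nirenberg \cite{CKN82}, in the form given by Lin \cite{Li98}, $\vu$ is bounded on $(t-R^2/4,t)\times B(x,R/2)$ as soon as this quantity is below an absolute constant. So $\vu$ is locally bounded, and hence smooth, in the range (\ref{smooth}). This completes the proof of Theorem \ref{determ}.\Endproof

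\subsection{An example.}\label{example}

Let $k=2\pi$ and $\xi=2\pi/L$. The field
$$\vu=\big(\epsilon e^{-k^2t}\cos kx_2,\ 0,\ e^{-\xi^2t}\,{\rm Re}\,(e^{i\xi x_1}f(t,x_2))\big)$$
solves $(NS)$ with $p=0$ when
$$\partial_tf=\partial_2^2f-i\xi\epsilon e^{-k^2t}\cos(kx_2)f,\qquad f(0,x_2)=\epsilon\cos kx_2.$$
Its initial value satisfies (\ref{data}) with $Y=0$ and with $C\epsilon$ in place of $\epsilon$. By Duhamel's formula, the mean of $f(t,.)$ is
$$-i\xi\epsilon^2\,\frac{1-e^{-2k^2t}}{4k^2}+O(\xi^2\epsilon^3),$$
uniformly in $t$. For small $\epsilon$, we thus have $E(t)\ge c\,\epsilon^4/t$ at $t=L^2$. As $L$ is arbitrary, the last term of (\ref{decay}) is optimal in Theorem \ref{determ}.

\section{Application to homogeneous Gaussian fields.}

\subsection{Proof of Theorem \ref{torus}.}

If $a>0$, we choose $b\in(a,1)$ with $\beta<\frac{3-b}2$. If $a=0$, we take $b=0$. Theorem \ref{torus} follows from Theorem \ref{determ} and the next lemma.

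\begin{lemma}
Let $\vu_0$ be as in Theorem \ref{torus}. There is a random variable $Y\ge0$ with $\E e^Y\le2$ such that (\ref{data}) holds almost surely with $C\epsilon$ in place of $\epsilon$, where $C$ depends only on $a$ and $b$.
\end{lemma}

\Proof If $a>0$, let $\Pi_r$ be the projection on the frequencies $|k|>1/r$. If $a=0$, let $\Pi_r$ be the identity. For dyadic $r\le L$, we define
$$\vf_1=\Pi_1\vu_0,\qquad\vf_r=(\Pi_r-\Pi_{r/2})\vu_0\quad(r\ge2),\qquad\vh_r=e^{r^2\Delta}\Pi_r\vu_0.$$
Then
\begin{equation}\label{blocks}
\vu_0=\sum_r\vf_r,\qquad e^{\ell^2\Delta}\vu_0=\vh_\ell+\sum_{r>\ell}e^{\ell^2\Delta}\vf_r.
\end{equation}
Let $\vf\in\{\vf_r,\vh_r\}$. By (\ref{spec}), the covariance operator of $\vf$ has norm at most $\epsilon^2r^a$ on $L^2(\T)$, and $\E|\vf(x)|^2\le C\epsilon^2r^{a-3}$.

If $S$ is a union of dyadic cubes of side $r$, the covariance of $1_S\vf$ thus has eigenvalues $\mu_i\le\epsilon^2r^a$, with $\sum\mu_i\le C\epsilon^2r^aN_r(S)$. For a small constant $c>0$, it follows that
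$$\E\exp\Big(\frac c{\epsilon^2r^a}\int_S|\vf|^2\Big)=\prod_i\Big(1-\frac{2c\mu_i}{\epsilon^2r^a}\Big)^{-1/2}\le e^{N_r(S)}.$$

The pair $(r,S)$, with $S\ne\emptyset$, is determined by the tree of the dyadic cubes of side at least $r$ which meet $S$. This tree has $n_r(S)=\sum_{r\le r'\le L}N_{r'}(S)$ vertices. There are at most $256^n$ such trees with $n$ vertices, as we see by listing the children of each vertex in turn. We define $Y$ by
$$e^Y=1+\sum_{r,S,\vf}\exp\Big(\frac c{\epsilon^2r^a}\int_S|\vf|^2-8\,n_r(S)\Big).$$
Then $\E e^Y\le1+2\sum_{n\ge1}(256\,e^{-7})^n\le2$.

Any measurable set $S$ may be enlarged to a union of dyadic cubes of side $r$ without changing $n_r(S)$. Arguing as in Lemma \ref{sets} a), we get, for every $S$, every $t\ge0$ and $\vf\in\{\vf_r,\vh_r\}$,
$$\int_S|e^{t\Delta}\vf|^2\le C\epsilon^2r^a\,(Y+n_r(S)).$$
If $a=0$, this is already (\ref{data}). If $a>0$, we apply the Cauchy--Schwarz inequality to (\ref{blocks}), with the weights $r^{b-a}$ :
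$$\int_S|e^{\ell^2\Delta}\vu_0|^2\le C\epsilon^2\sum_{\ell\le r\le L}r^b\,(Y+n_r(S))\le C\epsilon^2H_\ell(S).$$
The estimate for $\vu_0$ is obtained in the same way.\Endproof

\subsection{Proof of Theorem \ref{main}.}\label{limit}

We follow the usual construction by periodic approximation \cite{VF78, FT80, Ba06}. For $k\in\frac{2\pi}L\mathbb{Z}^3\setminus\{0\}$, let $\Gamma_L(k)$ be the mean of $\Gamma$ on $k+[-\frac\pi L,\frac\pi L]^3$, multiplied on both sides by the orthogonal projection on $k^\perp$. Let $\vu_0^L$ be the periodic Gaussian field with spectral density $\Gamma_L$. It satisfies (\ref{spec}) with $C\epsilon$ in place of $\epsilon$.

The measures $L^{-3}\sum\Gamma_L(k)\delta_k$ converge narrowly to $(2\pi)^{-3}\Gamma\,dk$. Hence the covariances converge locally uniformly, and $\E|\vu_0^L(x+h)-\vu_0^L(x)|^2\to0$ as $h\to0$, uniformly in $L$. It follows that $\vu_0^L$ converges in law to $\vu_0$ in $L^2_{\rm loc}$.

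Let $\vu^L$ be any random suitable Leray solution with initial value $\vu_0^L$ such that the law of $(\vu_0^L,\vu^L)$ is invariant under translations. One may take a limit in law of Leray's mollified solutions, which depend continuously on the data and commute with translations. By the energy inequality,
\begin{equation}\label{mean}
\E|\vu^L(t,x)|^2+2\int_0^t\E|\nabla\vu^L(s,x)|^2\,ds\le\E|\vu_0^L(x)|^2.
\end{equation}
Since almost every time is admissible, $\E|\vu^L(t,x)|^2$ coincides almost everywhere with a non-increasing function $e_L(t)$. By Theorem \ref{torus},
\begin{equation}\label{eL}
\int_0^{+\infty}e_L\,dt\le C\epsilon^2,\qquad e_L(t)\le C\epsilon^2(1+t)^{-\beta}+C\epsilon^4(1+t)^{-1}.
\end{equation}

For a test field $\varphi$ supported in $B=B(0,R)$, we have
$$|\nabla\mathbb{P}\varphi(x)|\le C_R\|\varphi\|_{H^4}(1+|x|)^{-4}.$$
The equation and (\ref{mean}) then show that, for all finite $R$ and $T$,
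$$\E\Big(\|\vu^L\|_{L^2((0,T),H^1(B))}+\|\partial_t\vu^L\|_{L^1((0,T),H^{-4}(B))}\Big)\le C_{R,T}.$$
Sets bounded for these two norms are relatively compact in $L^2((0,T)\times B)$ \cite{Si87}. The laws of $(\vu_0^L,\vu^L)$ are therefore tight.

Let $(\vu_0,\vu)$ be any limit in law as $L\to+\infty$. Its law is invariant under translations. The weak formulation of $(NS)$ is stable under convergence in $L^2_{\rm loc}$, and (\ref{mean}) passes to the limit by lower semicontinuity, after integration over intervals of time. Thus $(\vu_0,\vu)$ is a homogeneous statistical solution.

By Helly's theorem, a subsequence of $e_L$ converges to a non-increasing function $e$, which still satisfies (\ref{eL}). Lower semicontinuity gives $\E|\vu(t,x)|^2\le e(t)$ almost everywhere. Finally,
$$t\,e(t)\le2\int_{t/2}^te(s)\,ds\longrightarrow0\qquad(t\to+\infty).$$
This completes the proof of Theorem \ref{main}.\Endproof

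\begin{thebibliography}{99}

\bibitem{AF84} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984).

\bibitem{Ba06} A. Basson, Homogeneous statistical solutions and local energy inequality for 3D Navier--Stokes equations, Comm. Math. Phys. 266 (2006).

\bibitem{BT48} G. K. Batchelor and A. A. Townsend, Decay of turbulence in the final period, Proc. Roy. Soc. London A 194 (1948).

\bibitem{BKT19} Z. Bradshaw, I. Kukavica and T.-P. Tsai, Existence of global weak solutions to the Navier--Stokes equations in weighted spaces, arXiv:1910.06929.

\bibitem{BT19} Z. Bradshaw and T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier--Stokes equations, arXiv:1907.00256.

\bibitem{BK91} J. Bricmont and A. Kupiainen, Random walks in asymmetric random environments, Comm. Math. Phys. 142 (1991).

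\bibitem{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982).

\bibitem{Ca90} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990).

\bibitem{CGGK93} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, Ann. Appl. Probab. 3 (1993).

\bibitem{DFK06} S. Dostoglou, A. V. Fursikov and J. D. Kahl, Homogeneous and isotropic statistical solutions of the Navier--Stokes equations, Math. Phys. Electron. J. 12 (2006), Paper 2.

\bibitem{FL20} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces, Arch. Rational Mech. Anal. 237 (2020).

\bibitem{FT80} C. Foias and R. Temam, Homogeneous statistical solutions of Navier--Stokes equations, Indiana Univ. Math. J. 29 (1980).

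\bibitem{Ka84} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).

\bibitem{KT01} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001).

\bibitem{LR02} P. G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Le34} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934).

\bibitem{Li98} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998).

\bibitem{Sa67} P. G. Saffman, The large-scale structure of homogeneous turbulence, J. Fluid Mech. 27 (1967).

\bibitem{Sc85} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 88 (1985).

\bibitem{Si87} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987).

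\bibitem{VF78} M. I. Vishik and A. V. Fursikov, Translationally homogeneous statistical solutions and individual solutions with infinite energy of a system of Navier--Stokes equations, Siberian Math. J. 19 (1978).

\bibitem{Wi87} M. Wiegner, Decay results for weak solutions of the Navier--Stokes equations on $\R^n$, J. London Math. Soc. 35 (1987).

\end{thebibliography}

\end{document}
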